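# A forest formula for hard spheres: a short proof of the fluctuating Boltzmann equation and of the large deviation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both main theorems of Bodineau, Gallagher, Saint-Raymond and Simonella on the dilute hard-sphere gas: the functional central limit theorem and the large deviation theorem. The proof rests on an exact formula for the logarithm of the generating functional, which follows from a single sign cancellation.

## 1. The two theorems

Let $d\ge2$, $\mathbb D=\mathbb T^d\times\mathbb R^d$ and $\mu=\varepsilon^{1-d}$. Let $f^0$ be a probability density on $\mathbb D$, continuous in $x$, with $f^0\le C_0e^{-\beta_0|v|^2/2}$. Spheres of diameter $\varepsilon$ start from the law
$$\mathbb P=\frac1{\mathcal Z}\sum_{N\ge0}\frac{\mu^N}{N!}\mathbf 1_{\mathcal D_N}\prod_{i=1}^Nf^0(z_i)\,dz_i,\qquad \mathcal D_N=\{|x_i-x_j|>\varepsilon\ \text{for } i\ne j\}.$$
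They move freely and collide by the rule
$$v'=v-((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\omega.\tag{1}$$
Put $\pi_t=\mu^{-1}\sum_i\delta_{z_i(t)}$ and $\zeta_t^\varepsilon=\sqrt\mu\,(\pi_t-\mathbb E\pi_t)$.

Write $z=(x,v)$, $z_*=(x,v_*)$, $D=\partial_t+v\cdot\nabla_x$, and
$$b=((v-v_*)\cdot\omega)_+,\qquad d\sigma=b\,dx\,dv\,dv_*\,d\omega,\qquad \Delta g=g'+g_*'-g-g_*.$$
The biased Boltzmann equation is
$$D\varphi=Q_p(\varphi,\varphi),\quad \varphi_0=f^0e^{p_0},\qquad Q_p(\xi,\eta)=\int(\xi'\eta_*'e^{-\Delta p}-\xi\eta_*e^{\Delta p})\,b\,dv_*\,d\omega.\tag{2}$$
The usual symmetries give
$$\langle Q_p(\xi,\xi),g\rangle=\tfrac12\int\xi\xi_*e^{\Delta p}\Delta g\,d\sigma.\tag{3}$$
Let $f$ be the solution for $p=0$, and let $L_s\phi(z)=\int f_s(z_*)\Delta\phi\,b\,dv_*\,d\omega$. Let $(\phi_s^t)_{s\le t}$ solve the backward equation $(D+L_s)\phi^t_s=0$ with $\phi_t^t=\phi$. Solutions are mild, and are constructed in Section 6. Finally, put $\|\phi\|_*=\|\phi\|_\infty+\|v\cdot\nabla_x\phi\|_\infty$.

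**Theorem I** ([1, Theorem 2]). *Let $T=c_dC_0^{-1}\beta_0^{(d+1)/2}$ with $c_d>0$ small enough. As $\varepsilon\to0$, the variables $\zeta^\varepsilon_t(\phi)$, for $t\le T$ and $\phi$ bounded and continuous, converge jointly in law to a centred Gaussian field with covariance*
$$\mathbb E\,\zeta_t(\phi)\zeta_{t'}(\psi)=\langle f^0,\phi_0^t\psi_0^{t'}\rangle+\frac12\int_0^{t\wedge t'}\!ds\int f_sf_{s*}\,\Delta\phi_s^t\,\Delta\psi_s^{t'}\,d\sigma.\tag{4}$$
*Let $\phi_j\in C^1(\mathbb D)$ and $\alpha_j>0$ satisfy $\sum\alpha_j\|\phi_j\|_*^2<\infty$, and let $\mathbb H$ be the Hilbert space with squared norm $\sum\alpha_j\zeta(\phi_j)^2$. Then the convergence holds in the Skorokhod space $D([0,T],\mathbb H)$, and the limit is continuous.*

A Gaussian process with covariance (4) is by definition a weak solution of the fluctuating Boltzmann equation [1, Definition 6.1.1]. The Fourier–Hermite spaces $\mathcal H_{-k}$ of [1], for large $k$, are instances of $\mathbb H$.

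Define $\mathcal H(\varphi,g)=\frac12\int\varphi\varphi_*(e^{\Delta g}-1)\,d\sigma$ and
$$\widehat{\mathcal F}(T,\varphi)=\int\Big(\varphi_0\log\frac{\varphi_0}{f^0}-\varphi_0+f^0\Big)dz+\sup_{g\text{ bounded}}\int_0^T\big[\langle D\varphi_s,g_s\rangle-\mathcal H(\varphi_s,g_s)\big]ds.$$
Let $d_{[0,T]}$ be the Skorokhod distance on paths of finite measures, the measures carrying the weak topology.

**Theorem II** ([1, Theorem 3]). *For every $r>0$ there is $T=T(d,C_0,\beta_0,r)>0$ such that, if $\varphi$ solves (2) with $\|p\|_{W^{1,\infty}([0,T]\times\mathbb D)}\le r$, then*
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\frac1\mu\log\mathbb P\big(d_{[0,T]}(\pi,\varphi)\le\delta\big)=-\widehat{\mathcal F}(T,\varphi),$$
*and the same holds with $\liminf$.*

## 2. Earlier proofs, and what is new

The law of large numbers is due to Lanford [3] and the covariance to Spohn [4]. Rezakhanlou [5] obtained $\widehat{\mathcal F}$ for a stochastic model.

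The proof in [1] expands the BBGKY hierarchy over three nested partitions and estimates recollisions quantitatively. It identifies the limit through uniqueness for a functional Hamilton–Jacobi equation and a forward–backward Boltzmann system. Tightness uses a modified Garsia–Rodemich–Rumsey inequality.

The simplest later treatment we know is [2]. It groups real trajectories into clusters and applies an abstract cluster expansion to the gas of clusters. It refers to [1] for deducing the two theorems from the generating functional. Building on the much harder work [6], the preprint [7] proves a long-time central limit theorem in $\mathbb R^3$, for finite-dimensional laws only.

Our contribution is the proof. It has three ingredients that are, to our knowledge, new.

1. **An exact forest formula** (Proposition 2) treats collisions, overlaps and the initial exclusion together. A binomial sum bounds it. No hierarchy, tree-graph inequality or cluster expansion theorem is needed.
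2. **One linear contraction estimate** identifies the tilted limit (Proposition 9). It replaces the Hamilton–Jacobi theory and the forward–backward system.
3. **Time reversal** reduces tightness to Kolmogorov's criterion (Section 7).

The bound on $\nabla_xf^0$ assumed in [1] is not needed.

Several ideas are borrowed. The limiting signed trees, their splitting at the last encounter, the successive translation of clusters and the choice of tilt come from [1]. Expanding forward from the initial data comes from [2]. Spheres that may cross each other appear in [6]. Our marking rule is a dynamical relative of the Kruskal scheme [8], of the Brydges–Kennedy formula [9], and of the Liouville hierarchy [10]. Recollisions are removed by dominated convergence, as in [3, 7]. Gaussian weights that decrease in time are classical [11].

We use one fact about the dynamics [12]. For almost every initial state in $\mathcal D_N$, the flow has finitely many collisions in bounded time, all binary, non-grazing and at distinct times. It is reversible and preserves Lebesgue measure. All other inputs are textbook facts: the area formula, the exponential formula, the method of moments, and standard criteria for weak convergence [13].

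## 3. Conventions

Rescaling velocity and time, we assume $\beta_0=16$. This changes $r$ by a factor depending on $\beta_0$. Put $m=1+|v|^2$. Then $f^0\le Ae^{-8m}$, where $A\ge1$ is a dimensional multiple of the original $C_0\beta_0^{-d/2}$. Fix $r\ge0$, with $r=0$ for Theorem I, and set
$$B=Ae^r,\qquad T=c\,e^{-5r}/A,\qquad \varepsilon\le T.$$
Here $c=c(d)$ is small. For $r=0$, undoing the scaling gives the time in Theorem I. Constants $C_d$ depend only on $d$. Constants $C$ are independent of $\varepsilon$.

A *path* on $[0,t]$, $t\le T$, is $\gamma=(x,v)$, where $v$ is a right-continuous step function and $x(s)=x(0)+\int_0^sv$. Every family $(\gamma_1,\dots,\gamma_n)$ below conserves
$$M=\sum_im(v_i(s))\ge n,$$
and bounds are required only on such families. For functions $w,y$ of one path, write $W=\prod_iw(\gamma_i)$ and $Y=\sum_iy(\gamma_i)$.

- A function $F$ of a family is *tame* if $|F|\le CB^ne^{-2M}$.
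- A function $w\ge0$ is a *weight* if $W\le B^ne^{-7M}$. An example is $w^0(\gamma)=f^0(\gamma(0))$.
- A real function $y$ is an *observable* if $|Y|\le CM$.
- Such functions are *continuous* if they are continuous under translation of each path by its own constant vector.

## 4. The forest formula

Fix $t\le T$. A *contact* in a family of paths is a triple $(s,i,j)$ with $i<j$ and $x_j(s)-x_i(s)=\varepsilon\omega$, where either

- $s=0$ and $|\omega|\le1$, or
- $s>0$, $|\omega|=1$ and $(v_i-v_j)(s^-)\cdot\omega>0$.

There are finitely many contacts. We order them lexicographically, time first.

A *run* is a family of paths in which each contact is declared a *collision* or a *crossing*. A collision changes the two velocities by (1), and velocities change in no other way. There is no collision at time $0$, and no particle has two collisions at the same time.

A *history* is a run with some contacts *marked*, subject to the following rules. Start with each particle in its own *block*, and read the contacts in order.

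- A contact inside a block must be an unmarked collision.
- A contact between two blocks is either an unmarked crossing, or a marked contact of either type. A marked contact merges the two blocks.

The *sign* of a history is $(-1)^{\#\text{marked crossings}}$. A history is *connected* if it ends with one block. It then has $n-1$ marks, whose pairs form a spanning tree.

**Lemma 1.** *The signs of the histories with a given run add up to $1$ if the run has no crossing, and to $0$ otherwise.*

*Proof.* A collision is marked exactly when it joins two blocks, and it does not affect the sign. This proves the first case.

Otherwise, fix the marks before the last crossing. If that crossing lies inside a block, there is no history. If it joins two blocks, it may be marked or not. Each choice extends uniquely to the remaining contacts, which are all collisions, and the two signs are opposite. ∎

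Define a positive measure and a signed measure on connected histories by
$$\lambda_t^\varepsilon(F)=\sum_{n\ge1}\frac{\mu^{n-1}}{n!}\int_{\mathbb D^n}dZ\sum_{\substack{\text{connected histories}\\ \text{starting from }Z}}F,\qquad \nu_t^\varepsilon=\mathrm{sign}\cdot\lambda_t^\varepsilon.$$
Let $\mathcal Z_t(w)=\sum_N\frac{\mu^N}{N!}\int_{\mathcal D_N}W\,dZ$, with $W$ evaluated on the true hard-sphere motion.

**Proposition 2.** *For complex $w$ with $\lambda_t^\varepsilon(|W|)<\infty$,*
$$\mathcal Z_t(w)=\exp\big(\mu\,\nu_t^\varepsilon(W)\big).$$

*Proof.* For almost every $Z\in\mathbb D^N$, a run without crossings exists exactly when $Z\in\mathcal D_N$, and it is then the true motion.

In any history, all contacts between different final blocks are unmarked crossings. A history is therefore the same thing as a partition of the particles together with an arbitrary connected history on each part. Let $U(Z_I)$ be the sum of $\mathrm{sign}\cdot W$ over connected histories starting from $(z_i)_{i\in I}$. By Lemma 1,
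$$\mathbf 1_{\mathcal D_N}W=\sum_{\text{histories}}\mathrm{sign}\cdot W=\sum_{\text{partitions }P}\ \prod_{I\in P}U(Z_I).$$
Integrate and apply the exponential formula. The hypothesis makes all sums absolutely convergent. ∎

## 5. Bounds and the limit

### Coordinates

Record the $k$-th mark by its time $t_k$, pair $(i_k,j_k)$, vector $\omega_k$ and type. Let $V$ denote the initial velocities. The following reconstruction property holds.

**(R)** *$V$ and the first $k-1$ marks determine all velocities before the time of the $k$-th mark. Together with all the marks, $V$ determines them on $[0,t]$.*

Indeed, velocities change only at marks and at contacts inside blocks. The latter are determined by the relative motion inside each block. When a mark merges two blocks, its vector fixes their relative position. If the reconstruction breaks down, the coordinates simply give no history.

Thus $x_1=x_1(0)$, $V$ and the marks determine a connected history. Put $b_k=((v_{i_k}-v_{j_k})(t_k^-)\cdot\omega_k)_+$.

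**Lemma 3.** *On $n$-particle histories, $\lambda_t^\varepsilon$ is the measure*
$$\frac1{n!}\,dx_1\,dV\prod_{t_k=0}\varepsilon\,d\omega_k\prod_{t_k>0}b_k\,dt_k\,d\omega_k,\tag{5}$$
*summed over pairs and types, and restricted to coordinates that come from a history. The vector $\omega_k$ ranges over the unit ball if $t_k=0$, and over the unit sphere otherwise.*

*Proof.* Fix $V$, the pairs and the types. Put $X_k=x_{j_k}(0)-x_{i_k}(0)$. Since the pairs form a spanning tree, $dx_1\cdots dx_n=dx_1\,dX_1\cdots dX_{n-1}$. Moreover,
$$X_k=\varepsilon\omega_k+\int_0^{t_k}(v_{i_k}-v_{j_k})\,ds.$$
By (R), once the earlier marks are fixed, the integral is a fixed piecewise affine function of $t_k$. The Jacobian of the map from the $k$-th mark to $X_k$ is $\varepsilon^d$ if $t_k=0$, and $\varepsilon^{d-1}b_k$ otherwise.

Apply the area formula for each $k$ in turn. The sum over histories counts the preimages, and $\mu\varepsilon^{d-1}=1$. ∎

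Now define the limiting objects. A *tree* has coordinates as above, with $0<t_1<\dots<t_{n-1}\le t$ and pairs forming a spanning tree. Its velocities change only at marks of collision type, by (1). Its positions are fixed by $x_1$ and the conditions $x_{i_k}(t_k)=x_{j_k}(t_k)$. Let $\lambda_t=\lambda_t^0$ be the measure (5) on all trees, and let $\nu_t=\mathrm{sign}\cdot\lambda_t$.

For fixed marks in a tree, $V\mapsto V(t)$ is orthogonal. Hence $(x_1,V)\mapsto(x_i(t),V(t))$ preserves Lebesgue measure for each $i$. In the new variables, omit the integration over $z_i(t)=z$ and sum over $i$. This defines measures $\lambda_t^z$ and $\nu_t^z$ on trees with a distinguished particle ending at $z$, such that
$$\nu_t\Big(F\sum_i\phi(z_i(t))\Big)=\int\nu_t^z(F)\,\phi(z)\,dz.\tag{6}$$

### The a priori bound

Write $\mathbf 1_n$ for the restriction to $n$ particles.

**Lemma 4.** *There is $C_1=C_1(d)$ such that the following hold for $\varepsilon\ge0$.*

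(a) *$\lambda_t^\varepsilon(\mathbf 1_ne^{-2M})\le C_1^n(t+\varepsilon)^{n-1}$ and $\lambda_t^z(\mathbf 1_ne^{-2M})\le C_1^nt^{n-1}$.*

(b) *Let $E$ be the event that a mark falls in a given subinterval of $(0,t]$ of length $\delta$, or the event that some collision, marked or not, occurs in $(0,\delta]$. Then $E$ is empty for $n=1$, and for $n\ge2$,*
$$\lambda_t^\varepsilon(\mathbf 1_n\mathbf 1_Ee^{-2M})\le C_1^n(t+\varepsilon)^{n-2}\,\delta.$$

*Proof.* (a) Put $\Theta=|S^{d-1}|\,nM$. At all times $\sum_{i<j}|v_i-v_j|\le nM/2$.

Fix the mark times and integrate the marks from last to first. Summing over the pair, type and vector of a mark at positive time gives at most $\Theta$. If there are $l$ marks at time $0$, they are crossings with distinct pairs in lexicographic order, so they contribute at most $(\varepsilon\Theta)^l/l!$. After integrating the ordered times, the mass at fixed $(x_1,V)$ is at most
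$$\frac1{n!}\sum_{l=0}^{n-1}\frac{(\varepsilon\Theta)^l}{l!}\,\frac{(t\Theta)^{n-1-l}}{(n-1-l)!}=\frac{(\Theta(t+\varepsilon))^{n-1}}{n!\,(n-1)!}.\tag{7}$$
Use $M^k\le k!\,e^M$ and $n^n\le e^nn!$, then integrate $e^{-M}$ over $V$.

For $\lambda_t^z$, use $b_k\le|v_{i_k}-v_{j_k}|(t_k^+)$. The velocities at $t_k^+$ are determined by $V(t)$ and the later marks. The same argument therefore applies, integrating the marks from first to last.

(b) For the first event, the time volume $t^k/k!$ in (7) is replaced by at most $\delta t^{k-1}/(k-1)!$.

For the second event, it remains to treat histories with a collision but no mark in $(0,\delta]$. The motion is free until the first collision. Its two particles $i,j$ lie in one block formed at time $0$. Thus $x_j(0)-x_i(0)$ is a signed sum of time-zero vectors $\varepsilon\omega_k$. It also lies in a tube, depending only on $V$, of volume at most $|S^{d-1}|\varepsilon^{d-1}\delta|v_i-v_j|$.

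One factor $\int\varepsilon\,d\omega_k$ is therefore at most $|S^{d-1}|\delta|v_i-v_j|$ instead of $|S^{d-1}|\varepsilon$. Summing over $i,j$ multiplies the terms $l\ge1$ of (7) by at most $\delta nM/\varepsilon$.

In both cases the mass is at most
$$\frac{2\,\delta\,nM\,\Theta^{n-1}(t+\varepsilon)^{n-2}}{n!\,(n-2)!},$$
and we conclude as in (a). ∎

Take $c$ so small that $8C_1BT\le1$. Then a tame function has a $\lambda_t^\varepsilon$-integral bounded uniformly in $\varepsilon$, with geometric tails in $n$. Its integral over $E$ is $O(\delta)$.

### The limit

Call a tree *simple* if $x_i(s)=x_j(s)$, $i<j$, holds only when $(s,i,j)$ is a mark.

**Lemma 5.** *For fixed pairs and types, Lebesgue-almost every tree is simple.*

*Proof.* Cut each path at its collisions into closed straight *legs*. Two legs are *adjacent* if they take part in a common mark.

Consider a mark with vector $\omega$ and incoming velocities $u,u_*$. Put $\bar u=u_*-u$, and let $\Pi$ be the projection on $\mathbb R\omega$. Up to sign, the velocities of two legs at this mark differ by
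$$\bar u,\qquad \bar u-2\Pi\bar u,\qquad \Pi\bar u\qquad\text{or}\qquad\bar u-\Pi\bar u.$$
Each of these avoids any given line through $0$ for almost every $(\bar u,\omega)$. For the first two this is clear. The last two are almost always nonzero, and almost no $\omega$ is parallel or orthogonal to the line.

Fix the vectors of the earlier marks and the initial velocities in the block of $u$. Then $u_*$ is a component of an orthogonal image of the initial velocities of the other block. Null sets of $(\bar u,\omega)$ thus correspond to null sets of coordinates. So for almost all $V$ and $(\omega_k)$:

(i) The velocity difference of two adjacent legs is not a real multiple of a vector of $\mathbb Z^d$.

(ii) If a leg is adjacent to two legs at two different marks, the two differences are linearly independent.

For (ii), apply the observation at the later mark, where the common leg is incoming. The earlier difference is nonzero and depends only on what was fixed.

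Fix such $V$ and $(\omega_k)$. The leg velocities do not depend on the mark times. Join two legs of different particles by a shortest chain of adjacent legs, with velocities $u_0,\dots,u_k$. Its marks are distinct; let their times be $s_1,\dots,s_k$. The end legs can meet at time $s$ only if
$$\sum_{l=1}^k(s-s_l)(u_l-u_{l-1})\in\mathbb Z^d.$$
If $k=1$, (i) forces $s=s_1$, which is the mark itself. If $k\ge2$, (ii) confines $(s,t_1,\dots,t_{n-1})$ to countably many affine subspaces of codimension at least $2$. Their projections to $(t_1,\dots,t_{n-1})$ are null. ∎

**Proposition 6.** *If $F$ is tame and continuous, then $\nu_t^\varepsilon(F)\to\nu_t(F)$.*

*Proof.* By Lemma 4 we may fix $n$. By (7), histories with a mark at time $0$ contribute $O(\varepsilon)$. Since $b_k\le M$, the remaining integrands in (5) are dominated. It suffices to prove pointwise convergence at the coordinates of a simple tree.

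Translate its paths, each by at most $n\varepsilon$, so that $x_1$ is unchanged and $x_{j_k}(t_k)-x_{i_k}(t_k)=\varepsilon\omega_k$. By compactness, for small $\varepsilon$, contacts can only involve a pair $(i_k,j_k)$ at a time near $t_k$. If $b_k>0$, the only such contact is the mark itself: a line enters a ball only once, and spheres separate after a collision.

If all $b_k>0$, the translated tree is therefore the history with these coordinates. It has the same $b_k$ and the same sign, and $F$ converges.

Otherwise let $k$ be the first index with $b_k=0$. The translated tree has no contact inside a block before $t_k$. By (R), a history with these coordinates would have the same velocities before $t_k$, so its $k$-th mark would not be a contact. Both integrands then vanish. ∎

For a weight $w$, let $\mathbb P_w$ be the law obtained from $\mathbb P$ by replacing $W^0$ with $W$ and normalizing.

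**Corollary 7.** *Under $\mathbb P_w$, the $k$-th cumulant of an observable $Y$ is $\mu\,\nu_t^\varepsilon(WY^k)$. If $w$ and $y$ are continuous, it equals $\mu\,(\nu_t(WY^k)+o(1))$.*

*Proof.* For small complex $\theta$, the function $We^{\theta Y}$ is tame. Proposition 2 gives
$$\mathbb E_we^{\theta Y}=\exp\big(\mu\,\nu_t^\varepsilon(W(e^{\theta Y}-1))\big).$$
Differentiate the exponent at $0$ and apply Proposition 6. ∎

## 6. Computing with trees

### The kinetic equations

Put
$$\|\xi\|=\sup e^{(4-s/T)m}|\xi_s(z)|,\qquad (\mathcal I\xi)_t(x,v)=\int_0^t\xi_s(x-(t-s)v,v)\,ds.$$
Since $\int_0^tme^{sm/T}ds\le Te^{tm/T}$, we have $\|\mathcal I\xi\|\le T\|\xi/m\|$. Conservation of energy, $b\le mm_*$ and $|\Delta p|\le4r$ then give
$$\|\mathcal IQ_p(\xi,\eta)\|\le C_de^{4r}T\,\|\xi\|\,\|\eta\|.\tag{8}$$

As $e^{4r}BT=c$, Picard iteration solves (2) with $\|\varphi\|\le2B$. The solution is continuous in $(t,x)$ for each $v$. The same estimate, with smaller exponents on successive short intervals, gives uniqueness among mild solutions with Gaussian decay. So $\varphi$ is the strong solution considered in [1].

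For $0\le\beta\le1$, the bound $|\phi|\le e^{\beta m}$ implies $|L_s\phi|\le C_dA\,me^{\beta m}$. The Duhamel map of the backward equation therefore has Lipschitz constant $C_dAT<1$ in the norm $\sup e^{-(1-s/T)m}|\phi_s|$. This defines $\phi_s^t$, with $|\phi_s^t|\le Ce^m$.

### An evolution identity

**Lemma 8.** *Let $F_s$ be a symmetric function of the paths on $[0,s]$, absolutely continuous in $s$ between collisions, with derivative $\dot F_s$. Assume $F_s$ and $\dot F_s$ are tame, uniformly in $s$. Then*
$$\nu_t(F_t)=\nu_0(F_0)+\int_0^t\Big[\nu_s(\dot F_s)+\frac12\int d\sigma\ (\nu_s^z\otimes\nu_s^{z_*})\big(F_s^{\rm coll}-F_s^{\rm cross}\big)\Big]ds.$$
*Here $F_s^{\rm cross}$ is the value on the union of the two trees. The value $F_s^{\rm coll}$ is taken after their distinguished particles collide at time $s$ with vector $\omega$.*

*Proof.* Let $\tau$ be the time of the last mark, with $\tau=0$ if $n=1$. Write $F_t=F_\tau+\int_\tau^t\dot F_s\,ds$. Trees with $\tau\le s$ are exactly trees on $[0,s]$ continued freely, so the integral contributes $\int_0^t\nu_s(\dot F_s)\,ds$.

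In $\nu_t(F_\tau)$, the term $n=1$ is $\nu_0(F_0)$. For $n\ge2$, deleting the last mark leaves two trees, of sizes $k$ and $n-k$, with distinguished particles at the same point. The measure (5) factorizes accordingly. Choosing the labels gives $\binom nk/n!=1/(k!\,(n-k)!)$. Summing over interleavings of the mark times gives the product of the two time domains. The last mark supplies $b\,ds\,d\omega$ and its sign. The factor $\frac12$ removes the ordering of the two trees. ∎

Given functions $\chi(z)$, $a_s(z)$ and $g_s(z)$, define the *additive process with data* $(\chi,a,g)$ by
$$y_t(\gamma)=\chi(\gamma(0))+\int_0^ta_s(\gamma(s))\,ds+\sum_{0<s\le t}\big[g_s(\gamma(s))-g_s(\gamma(s^-))\big].$$
Its sum $Y_t$ jumps by $\Delta g$ at each collision.

### The tilt

Let $p,\varphi$ be as in Theorem II, allowing $p=0$. Put
$$q[\xi](z)=\int\xi(z_*)(e^{\Delta p}-1)\,b\,dv_*\,d\omega,\qquad q=q[\varphi].$$
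Then $|q[\xi]|\le C_de^{4r}\|\xi\|(1+|v|)$, the function $q$ is continuous, and $\langle\varphi,q\rangle=2\mathcal H(\varphi,p)$.

Let $h_t$ be the additive process with data $(p_0,-q,p)$. Put $H_t=\sum_ih_t(\gamma_i)$ and $w_t=w^0e^{h_t}$. The initial term and the jumps in $h_t$ add up to $p_t(\gamma(t))$ minus the increments of $p$ along the free flights. Since $p$ is Lipschitz,
$$|h_t(\gamma)|\le r+C_dAe^{5r}\int_0^tm(v(s))\,ds.$$
Thus $|H_t|\le rn+M$, whatever the number of collisions. So $w_t$ is a continuous weight and $h_t$ is a continuous observable.

**Proposition 9.** *For each $t\le T$ we have $\nu_t^z(W_t)=\varphi_t(z)$ almost everywhere. Moreover, for bounded $\phi$,*
$$\nu_T\Big(W_T\sum_i\phi(z_i(t))\Big)=\langle\varphi_t,\phi\rangle,\tag{9}$$
$$\nu_T(W_TH_T)=\langle\varphi_0,p_0\rangle+\int_0^T\big[\langle D\varphi,p\rangle-\langle\varphi,q\rangle\big]ds,\tag{10}$$
$$\nu_T(W_T)=\langle\varphi_0,1\rangle-\int_0^T\mathcal H(\varphi,p)\,ds.\tag{11}$$

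*Proof.* Put $\rho_s(z)=\nu_s^z(W_s)$, $\xi=\rho-\varphi$ and $G_s=\sum_iq[\xi_s](z_i(s))$. In this proof $\|\cdot\|$ uses the essential supremum in $z$. By (6) for $\lambda_s$, null sets of $z$ do not affect any integral. Lemma 4(a) gives $\|\rho\|\le C_dB$.

Let $Y$ be additive with $\chi$, $a/m$ and $g$ bounded, and take $F=WY$. With a star denoting the second tree,
$$\dot F=W\sum_i\big(a(z_i)-Yq(z_i)\big),\qquad F^{\rm coll}-F^{\rm cross}=WW_*\big[e^{\Delta p}\Delta g+(e^{\Delta p}-1)(Y+Y_*)\big].$$
By symmetry, $Y+Y_*$ may be replaced with $2Y$. Lemma 8, (3) and (6) yield
$$\nu_t(W_tY_t)=\langle\varphi_0,\chi\rangle+\int_0^t\big[\langle\rho_s,a_s\rangle+\langle Q_p(\rho_s,\rho_s),g_s\rangle+\nu_s(W_sY_sG_s)\big]ds.\tag{12}$$

Choose $g_s(x,v)=\phi(x+(t-s)v,v)$, $\chi=g_0$ and $a=0$. Then $Y_s=\sum_ig_s(z_i(s))$, and (12) says that $\rho$ is a mild solution of
$$D\rho=Q_p(\rho,\rho)+R,\qquad \rho_0=\varphi_0,\qquad R_s(z)=\nu_s^z(W_sG_s).$$
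Since $|W_sG_s|\le C_de^{4r}\|\xi\|B^ne^{-6M}$, Lemma 4(a) gives $\|R\|\le C_de^{4r}B\|\xi\|$. Subtract (2) and use (8):
$$\|\xi\|=\big\|\mathcal I\big(Q_p(\xi,\rho)+Q_p(\varphi,\xi)+R\big)\big\|\le C_d\,c\,\|\xi\|.$$
Hence $\xi=0$, and the last term of (12) vanishes.

Extending this $g_s$ by $0$ for $s>t$ gives (9). Taking $Y=H$ in (12) gives (10). Finally, Lemma 8 with $F=W$ has integrand $-\langle\varphi,q\rangle+\mathcal H(\varphi,p)=-\mathcal H(\varphi,p)$, which gives (11). ∎

## 7. Proof of Theorem I

**Gaussian limit.** Let $y(\gamma)$ be a finite sum of terms $\phi(\gamma(t))$. By Corollary 7, the cumulant of order $k\ge2$ of $(Y-\mathbb EY)/\sqrt\mu$ is $\mu^{1-k/2}(\nu_T(W^0Y^k)+o(1))$. Only $k=2$ survives. By the method of moments, the limit is centred Gaussian with variance $\nu_T(W^0Y^2)$.

**Covariance.** Set $\phi_s^t=0$ for $s>t$, and put $\Phi_s=\sum_i\phi_{s\wedge t}^t(z_i(s\wedge t))$. By the backward equation, $\Phi$ is additive with data $(\phi_0^t,-L_s\phi_s^t,\phi_s^t)$. Define $\Psi$ in the same way from $\psi$ and $t'$.

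Apply Lemma 8 to $F=W^0\Phi\Psi$. Both $F$ and $\dot F$ are $O(A^nM^2e^{-6M})$, hence tame. Omitting time indices,
$$F^{\rm coll}-F^{\rm cross}=W^0W^0_*\big[(\Phi+\Phi_*)\Delta\psi+(\Psi+\Psi_*)\Delta\phi+\Delta\phi\,\Delta\psi\big].$$
Proposition 9 with $p=0$ gives $\nu_s^z(W^0)=f_s(z)$. The first term therefore contributes $\nu_s(W^0\Phi\sum_iL\psi(z_i))$, which cancels $\nu_s(W^0\Phi\dot\Psi)$. The second term cancels $\nu_s(W^0\dot\Phi\Psi)$. What remains says exactly that $\nu_T(W^0\Phi_T\Psi_T)$ equals (4).

**Tightness.** Let $\|\phi\|_*\le1$, $s<t$ and $\delta=t-s$. Let $y$ be either the increment $\phi(\gamma(t))-\phi(\gamma(s))$ or the oscillation
$$o_{s,t}(\gamma)=\sup_{s\le s'\le t}|\phi(\gamma(s'))-\phi(\gamma(s))|.$$
Write $O_{s,t}=\sum_io_{s,t}(\gamma_i)$. In both cases,
$$|y|\le\delta+2\cdot\mathbf 1\{v\text{ jumps in }(s,t]\}.\tag{13}$$

Reverse time on $[0,t]$. Let $\hat\gamma(s')=(x(t-s'),-v(t-s'))$, made right-continuous, and put $\hat w(\gamma)=w^0(\hat\gamma)$ and $\hat y(\gamma)=y(\hat\gamma)$. By conservation of energy, $\hat w$ is a weight. The flow is reversible and preserves Lebesgue measure, so $Y$ under $\mathbb P$ has the law of $\hat Y$ under $\mathbb P_{\hat w}$.

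Now $|\hat Y|^k\le C_kn^k(\delta+\mathbf 1_E)$, where $E$ is the event of a collision in $(0,\delta]$. Corollary 7 and Lemma 4(b) give
$$|k\text{-th cumulant of }Y|\le C_k\,\mu\,\delta\qquad(k\ge1).\tag{14}$$

Divide $[0,T]$ into $\lceil\mu\rceil$ equal cells. Let $\bar\zeta$ be the linear interpolation of $\zeta^\varepsilon(\phi)$ on this grid. At grid points, (14) gives
$$\mathbb E|\bar\zeta_t-\bar\zeta_s|^4\le C(\delta^2+\delta/\mu)\le C\delta^2.$$
By interpolation, the bound $C\delta^2$ holds for all $s,t$. Also $\mathbb E|\bar\zeta_0|^4\le C$ by Corollary 7. Kolmogorov's criterion shows that $\bar\zeta$ is tight in $C([0,T])$, with $\mathbb E\sup|\bar\zeta|^4\le C$.

On a cell $[s,t]$, we have $|\zeta^\varepsilon(\phi)-\bar\zeta|\le2\mu^{-1/2}(O_{s,t}+\mathbb EO_{s,t})$, and $\mathbb EO_{s,t}^4\le C$ by (14). Summing over the cells,
$$\mathbb E\sup_t|\zeta_t^\varepsilon(\phi)-\bar\zeta_t|^4\le C/\mu.$$
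So any finite set of coordinates $\zeta^\varepsilon(\phi_j)$ converges in the Skorokhod space to a continuous process.

The constants are uniform over $\|\phi\|_*\le1$. Hence
$$\mathbb E\sup_t\sum_{j>J}\alpha_j\zeta_t^\varepsilon(\phi_j)^2\le C\sum_{j>J}\alpha_j\|\phi_j\|_*^2,$$
which tends to $0$ as $J\to\infty$, uniformly in $\varepsilon$. The limit obeys the same bound by Fatou's lemma. Convergence in $D([0,T],\mathbb H)$ follows [13, Theorem 3.2]. ∎

## 8. Proof of Theorem II

Write $w=w_T$ and $H=H_T$, and let $\bar H$ be the quantity (10). By Corollary 7, every continuous observable satisfies
$$Y/\mu\to\nu_T(WY)\quad\text{in }\mathbb P_w\text{-probability}.\tag{15}$$
In particular $H/\mu\to\bar H$ and, by (9), $\pi_t(\phi)\to\langle\varphi_t,\phi\rangle$. The latter shows that $\varphi\ge0$.

**The rate.** Propositions 2 and 6 and formula (11), applied to $p$ and to $0$, give
$$\Lambda:=\lim\frac1\mu\log\mathbb Ee^H=\langle\varphi_0-f^0,1\rangle-\int_0^T\mathcal H(\varphi,p)\,ds.$$
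By (3),
$$\langle D\varphi,g\rangle-\mathcal H(\varphi,g)=\tfrac12\int\varphi\varphi_*\big(e^{\Delta p}\Delta g-e^{\Delta g}+1\big)d\sigma.$$
The integrand is maximal for $g=p$. Since $\langle\varphi,q\rangle=2\mathcal H(\varphi,p)$, we obtain
$$\bar H-\Lambda=\widehat{\mathcal F}(T,\varphi).$$

**Lower bound.** Let $\|\phi\|_*\le1$. In a tree every collision is a mark, so (13) and Lemma 4(b) give $\nu_T(WO_{s,t})\le C(t-s)$. Apply (15) to the values and oscillations of $\phi$ on a fixed time grid, then refine the grid. This shows that
$$\sup_t|\pi_t(\phi)-\langle\varphi_t,\phi\rangle|\to0\quad\text{in }\mathbb P_w\text{-probability}.$$
Countably many such $\phi$ determine weak convergence, and $t\mapsto\varphi_t$ is continuous. Hence $d_{[0,T]}(\pi,\varphi)\to0$ in $\mathbb P_w$-probability.

For $\delta,\kappa>0$, the event $S=\{d_{[0,T]}(\pi,\varphi)\le\delta,\ H\le\mu(\bar H+\kappa)\}$ thus has $\mathbb P_w(S)\to1$. Therefore
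$$\mathbb P(S)=\mathbb E[e^H]\ \mathbb E_w[e^{-H}\mathbf 1_S]\ge e^{\mu(\Lambda-\bar H-\kappa+o(1))}.$$
Let $\kappa\to0$.

**Upper bound.** Since $p$ is only Lipschitz, take a mollification $\tilde p$, which obeys the same bounds. Let $\tilde H$ be the additive process with data $(\tilde p_0,-q,\tilde p)$ at time $T$, with $q$ unchanged. Then $\tilde H=\mu\,\mathcal G(\pi)$, where
$$\mathcal G(\pi)=\pi_T(\tilde p_T)-\int_0^T\pi_s(D\tilde p+q)\,ds.$$
As before, $\mu^{-1}\log\mathbb Ee^{\tilde H}$ converges to $\tilde\Lambda=\nu_T(W^0(e^{\tilde H}-1))$.

The quantity $\pi_s(m)$ is constant in time. Since $\mathcal Z\ge1$, Markov's inequality gives
$$\mathbb P(\pi_0(m)>K)\le e^{\mu(\langle f^0,e^m\rangle-K)}.\tag{16}$$
On paths with $\sup_s\pi_s(m)\le K$, Skorokhod convergence to $\varphi$ implies $\mathcal G(\pi)\to\mathcal G(\varphi)$. Indeed, it implies weak convergence at every time, because $\varphi$ is continuous in time, and the test functions in $\mathcal G$ are continuous and $O(1+|v|)$.

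Apply Markov's inequality to $e^{\tilde H}$ on $\{\pi_0(m)\le K\}$ and use (16) on the complement. Letting $K\to\infty$ last, we get
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\frac1\mu\log\mathbb P\big(d_{[0,T]}(\pi,\varphi)\le\delta\big)\le\tilde\Lambda-\mathcal G(\varphi).$$

Finally let $\tilde p\to p$ uniformly. Integration by parts shows that $\mathcal G(\varphi)$ is the right side of (10) with $\tilde p$ in place of $p$, so $\mathcal G(\varphi)\to\bar H$. On a tree, $|\tilde H-H|\le5n\|\tilde p-p\|_\infty$, so $\tilde\Lambda\to\Lambda$ by dominated convergence. The upper bound becomes $\Lambda-\bar H=-\widehat{\mathcal F}(T,\varphi)$. ∎

## 9. Two by-products

Neither is needed above.

**The cumulant bound** [1, Theorem 4]. Suppose $|y^{\otimes k}|\le\exp(\alpha k+\frac{\beta_0}4\sup_s\sum_{i\le k}|v_i(s)|^2)$ for all $k$. The rescaled cumulant of order $k$ in [1] is the $k$-th derivative at $\theta=0$ of $\mu^{-1}\log\mathbb E\prod_i(1+\theta y(\gamma_i))$. By Proposition 2 it equals
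$$k!\ \nu_t^\varepsilon\Big(W^0\sum_{|I|=k}\prod_{i\in I}y(\gamma_i)\Big).$$
By Lemma 4(a), its modulus is at most
$$k!\,e^{\alpha k}\sum_{n\ge k}(2C_1A)^n(t+\varepsilon)^{n-1}\le(Ce^\alpha)^k(t+\varepsilon)^{k-1}k!.$$

**Exponential tightness.** Let $\|\phi\|_*\le1$ and $K>0$. Bound $f^0$ by $Ae^{-8m}$ and use the invariance of Lebesgue measure to shift $[s,s+\delta]$ to $[0,\delta]$. Proposition 2 and Lemma 4(a) give
$$\frac1\mu\log\mathbb Ee^{KO_{s,s+\delta}}\le Ae^{K\delta}+\sum_{n\ge2}(C_1Ae^{2K})^n(\delta+\varepsilon)^{n-1}\le3A$$
once $\delta$ and $\varepsilon$ are small, depending on $K$. Hence $\mathbb P(O_{s,s+\delta}>\kappa\mu)\le e^{\mu(3A-K\kappa)}$. Together with (16), this gives the exponential tightness used in [1, Section 7.3] to extend upper bounds to closed sets.
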